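\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\done}{\begin{flushright}$\square$\end{flushright}}

\title{{\Large\bf On the entropy of decoherence matrix\\ for quantum walks with random phases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract}.
Konno and Segawa (2012) showed that the von Neumann entropy of the decoherence matrix of a two-state quantum walk has order $\log n$ when paths with a common end point interfere, and order $n$ when no two paths interfere. They asked where one order gives way to the other. We study the restrictions produced by random phases, which include these two, for any number of chiralities and on any finitely generated group. We prove a two-term formula for the entropy whose error bound is uniform in the group. It locates the transition for all spatial and temporal periods of the phases on $\ZZ$. For static phases it gives the orders $\sqrt n\log n$ on $\ZZ$ and $n\log\log n/\log n$ on $\ZZ^2$, with the first and second coefficients in explicit form.
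\end{small}

\section{Introduction}
In the quantum measure theory of Sorkin~\cite{Sorkin}, the interference between two histories is recorded by a decoherence functional. Gudder and Sorkin~\cite{GS} studied it for a two-site quantum walk (QW), where it is a matrix indexed by the paths of length $n$. Konno and Segawa~\cite{KS} considered two-state QWs on $\ZZ$ and restricted this matrix to a set $A$ of pairs of paths. For three sets $A_0\supset A_P\supset A_1$ they found that the von Neumann entropy $S_A$ has order $1$, $\log n$ and $n$, respectively. They conjectured that $S_A$ is monotone in $A$, and asked when the order changes from $\log n$ to $n$. We know of no later work on these two questions.

Natural sets between $A_1$ and $A_P$ come from QWs with random phases, which have been studied in connection with decoherence~\cite{KBH} and localization~\cite{JM,Joye}. After averaging over static uniform phases, two paths interfere only if they cross every directed edge equally often. This equivalence relation was used by Asch and Joye~\cite{AJ}. If the phases are allowed to be periodic in space and time, the same construction also produces $A_P$ and $A_1$.

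In this paper we compute the entropy for this whole family by one formula (Theorem~\ref{main}). It involves the range and local times of a correlated random walk (RW), and the spanning tree entropy of the underlying graph. The case $A_P$ of \cite{KS} is that of the trivial group, and there we obtain a rate of convergence and correct the constant term. For lattices we evaluate the formula (Theorem~\ref{lattice}). In particular, on $\ZZ$ with spatial period $L$ and temporal period $T$, the entropy has order $n$ exactly when $T\min\{L,\sqrt n\}$ is at least of order $n$, and every order between $\log n$ and $n$ occurs. We also settle the monotonicity conjecture, which turns out to be elementary (Proposition~\ref{mono}).

Our starting point is the formula of Whittle~\cite{Whittle} for the law of the transition counts of a Markov chain, a form of the BEST theorem~\cite{BEST}. Its asymptotic use is classical for a fixed finite state space; see for example \cite{JS}. In our setting the visited set is random and grows with $n$, and the spanning tree factor contributes to the second term. To treat that factor we adapt the approach of Lyons~\cite{Lyons}, through return probabilities, to directed graphs with unbounded random weights. Two related results are known up to constant factors. Benjamini et al.~\cite{BKYY} found the order of the entropy of the range of a RW. Erschler~\cite{Erschler} used sums of functions of local times to study drift and entropy on wreath products, where similar intermediate orders appear.

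Section 2 gives the definitions and Sect.~3 states the results. They are proved in Sect.~4. Section 5 contains a summary and the remaining questions.

\section{Definition of decoherence matrix for QW}
Let $m\geq2$, $[m]=\{1,\dots,m\}$ and $\Omega_n=[m]^n$. Let $\bs e_1,\dots,\bs e_m$ be the standard basis of $\mathbb C^m$. Fix a unit vector $\bs\varphi_0\in\mathbb C^m$ and an $m\times m$ unitary matrix $U$, the quantum coin. As in \cite{KS}, we assume that no entry of $U$ vanishes. The weight of a path $\xi=(\xi_1,\dots,\xi_n)$ is
\begin{equation}\label{weight}
\bs w(\xi)=U_{\xi_n\xi_{n-1}}\cdots U_{\xi_2\xi_1}(U\bs\varphi_0)_{\xi_1}\,\bs e_{\xi_n}.
\end{equation}
The decoherence matrix restricted to $A\subseteq\Omega_n\times\Omega_n$ is
\[ D_A(\xi,\eta)=1_{\{(\xi,\eta)\in A\}}\langle\bs w(\xi),\bs w(\eta)\rangle . \]
If $D_A$ is a density matrix, we put $S_A=-\mathrm{tr}(D_A\log D_A)$. Our logarithms are natural, while \cite{KS} uses base $2$.

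Let $G$ be a group with identity $o$, generated by elements $v_1,\dots,v_m$. These need not be distinct or closed under inversion. A path has positions $X_0=o$, $X_j=X_{j-1}v_{\xi_j}$, and states $Z_j=(X_j,\xi_j)\in G\times[m]$. We call elements of $G$ sites, and say that $(x,s)$ is a state at $x$. A state can be viewed as the directed edge just crossed. Put
\[ N_\xi(a)=\#\{1\leq j\leq n: Z_j=a\},\qquad a\in G\times[m]. \]
Suppose that each arrival in state $a$ multiplies the weight by $e^{i\omega(a)}$, where the $\omega(a)$ are independent and uniform on $[0,2\pi)$. The expectation of the unrestricted decoherence matrix is then $D_{A_G}$, where
\[ A_G=\{(\xi,\eta):\ \xi_n=\eta_n,\ N_\xi=N_\eta\}. \]
We write $S_n(G)$ for its entropy.

\section{Main results}
We have the following restriction subsets in mind.
\begin{enumerate}
\item[(1)] {\it The subsets of \cite{KS}.} These are $A_0=\{\xi_n=\eta_n\}$, $A_1=\{\xi=\eta\}$ and, for $m=2$ with the chiralities labelled by $\pm1$, $A_P=A_0\cap\{\sum_j\xi_j=\sum_j\eta_j\}$.
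\item[(2)] {\it Periodic phases on $\ZZ$.} Let $m=2$ and $L,T\in\{1,2,\dots,\infty\}$. Let $G_{L,T}$ be the subgroup of $\ZZ_L\times\ZZ_T$ generated by $v_{\pm1}=(\pm1,1)$, where $\ZZ_\infty=\ZZ$. It describes the QW on $\ZZ$ whose phases have period $L$ in space and $T$ in time. We have
\[ A_1=A_{G_{1,\infty}}\subseteq A_{G_{L,T}}\subseteq A_{G_{1,1}}=A_P . \]
\item[(3)] {\it Static phases on $\ZZ^d$.} Here $G=\ZZ^d$, $m=2d$, and the $v_s$ are the unit coordinate vectors and their negatives. For $d=1$ this is $G_{\infty,1}$.
\end{enumerate}
For example, the paths $(+,-,-,+,+)$, $(-,+,+,-,+)$ and $(+,+,-,-,+)$ are all related in $A_P$, but only the first two are related in $A_\ZZ$.

Put $M(s,t)=|U_{ts}|^2$. By Eq.~(\ref{weight}), $\PP(\xi)=\|\bs w(\xi)\|^2$ is the law of a Markov chain with the doubly stochastic transition matrix $M$. Under $\PP$, we call $(X_j)$ the correlated RW. The link between this walk and the eigenvalues, found in \cite{KS} for $A_0$, $A_P$ and $A_1$, holds in general.

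\begin{proposition}\label{mono}
$D_A$ is a density matrix if and only if $A\cap A_0$ is an equivalence relation on the paths of non-zero weight. Its non-zero eigenvalues are then the $\PP$-probabilities of the classes. If $D_A$ and $D_{A'}$ are density matrices and $A\subseteq A'$, then $S_A\geq S_{A'}$, with equality only if $D_A=D_{A'}$.
\end{proposition}

Define the local time, the range, its mean size and the truncated Green function by
\[ \ell_x=\#\{0\leq j<n:X_j=x\},\quad R=\{x:\ell_x\geq1\},\quad r_n=\EE|R|,\quad g_n=\EE\,\ell_o . \]
Put $\kappa=m-1$, and let $\Sigma$ be the upper left $\kappa\times\kappa$ block of $(I-{}^TMM)/m$. It is the average over $s$ of the covariance matrix of the first $\kappa$ coordinates of $\bs e_t$, where $t$ has law $M(s,\cdot)$. Hence it is positive definite.

The chain $(Z_j)$ has the doubly stochastic transition matrix $P((x,s),(xv_t,t))=M(s,t)$. Its underlying undirected graph is connected, since the states at one site have common successors and the $v_t$ generate $G$. Put $\psi_j=\sum_sP^j((o,s),(o,s))$, and define the tree entropy by
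\[
z_G=\begin{cases}\sum_{j\geq1}\psi_j/j & \text{: $G$ is infinite,}\\ -|G|^{-1}\log\det(I-P') & \text{: $G$ is finite.}\end{cases}
\]
Here $P'$ is $P$ with the row and column of one state removed. By the Markov chain tree theorem the choice of this state does not matter, because $P$ is irreducible with uniform stationary law. We will see that $z_G$ is bounded uniformly in $G$. Finally, put
\[ c_G=\frac\kappa2\log(2\pi e)+\frac12\log\det\Sigma+z_G . \]
Throughout, the positive constants $c,C$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $U$ and $\bs\varphi_0$. In particular, they do not depend on $G$, its generators or $n$.

\begin{theorem}\label{main}
For every $G$, $v_1,\dots,v_m$ and $n\geq2$, the following hold.
\begin{enumerate}
\item Two-term formula.
\begin{equation}\label{formula}
S_n(G)=\frac\kappa2\,\EE\sum_{x\in R}\log\ell_x+c_G\,r_n+O\!\left(r_n\Big(\frac{r_n}{n}\Big)^{1/15}\right).
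\end{equation}
\item Leading order.
\[ S_n(G)=\frac\kappa2\,r_n\log\frac n{r_n}+O(r_n),\qquad S_n(G)\asymp\frac n{g_n}\log(2g_n). \]
\end{enumerate}
\end{theorem}

For $m=2$, put $p=|U_{11}|^2$ and $q=1-p$, so that $\Sigma=pq$. On $\ZZ^d$, put $\Xi=\lim_n\mathrm{Cov}(X_n)/n$ and $\widehat M(k)=\big(M(s,t)e^{ik\cdot v_t}\big)_{s,t}$. Let $\gamma$ be Euler's constant.

\begin{theorem}\label{lattice}
\begin{enumerate}
\item General periods. Uniformly in $L$, $T$ and $n\geq2$,
\[ S_n(G_{L,T})\asymp\frac ng\log(2g),\qquad g=1+\frac n{LT}+\frac{\sqrt n}T . \]
\item $L=1$ case. Uniformly in $1\leq T\leq n$,
\[ S_n(G_{1,T})=\frac T2\log\frac{2\pi e\,pq\,n}{T}-\log\frac{1-(p-q)^T}2+O\!\left(T\Big(\frac Tn\Big)^{1/15}\right). \]
\item $T=1$ case. For fixed $L<\infty$ and $n\to\infty$,
\[ S_n(G_{L,1})=\frac L2\log\frac{2\pi e\,q\,n}{pL}+\log\frac p{qL}+o(1). \]
\item $\ZZ$ case.
\[ S_n(\ZZ)=\sqrt{\frac{pn}{2\pi q}}\left(\log\frac{8\pi^2q^3n}{p^3}-\gamma+o(1)\right). \]
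\item $\ZZ^2$ case. With $\nu=2\pi\sqrt{\det\Xi}$,
\[ S_n(\ZZ^2)=\frac{\nu n}{\log n}\left(\frac32\log\frac{\log n}{\nu}-\frac32\gamma+c_{\ZZ^2}+o(1)\right), \]
where $z_{\ZZ^2}=-(2\pi)^{-2}\int_{[-\pi,\pi]^2}\log|\det(I-\widehat M(k))|\,dk$.
\item $\ZZ^d$ case, $d\geq3$. $S_n(\ZZ^d)\asymp n$.
\end{enumerate}
\end{theorem}

For the Grover coin on $\ZZ^2$ we have $M(s,t)=1/4$, $\nu=\pi$, $\det\Sigma=4^{-4}$ and $z_{\ZZ^2}=\log4-4\mathsf K/\pi$. Here $\mathsf K$ is Catalan's constant, and $4\mathsf K/\pi$ is the spanning tree constant of the square lattice \cite{Lyons}. Thus
\[ S_n(\ZZ^2)=\frac{\pi n}{\log n}\left(\frac32\log\log n+\frac{3(1-\gamma)-\log2}{2}-\frac{4\mathsf K}\pi+o(1)\right). \]

Part 2 with $T=1$ reads
\[ S_{A_P}=\frac12\log\frac{2\pi e\,p\,n}{q}+O(n^{-1/15}). \]
The constant in Theorem 1 of \cite{KS} is one bit larger. The local Gaussian approximation there is applied to all sites, whereas the walk occupies sites of only one parity. As a check, let $p=1/2$. Then $S_{A_P}$ is the Shannon entropy of the independent pair $(\sum_{j<n}\xi_j,\ \xi_n)$, which is $\frac12\log(\pi en/2)+\log2+o(1)$, in agreement with our formula.

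\section{Proofs of theorems}
We begin with Proposition~\ref{mono}. Write $\bs w(\xi)=w(\xi)\bs e_{\xi_n}$, and let $J$ be the indicator matrix of $A\cap A_0$ on the paths with $w(\xi)\neq0$. On these paths $D_A(\xi,\eta)=\overline{w(\xi)}J(\xi,\eta)w(\eta)$. So $D_A$ is a density matrix if and only if $J$ is positive semidefinite with unit diagonal. Such a $J$ is the Gram matrix of unit vectors, and $J(\xi,\eta)=1$ means that two of them coincide. This is an equivalence relation. Conversely, for an equivalence relation, each class gives a positive block of rank one whose trace is the probability of the class. Merging classes of positive probability strictly lowers the Shannon entropy, which proves the last assertion.

Write $N=N_\xi$. It determines $X_n$, because
$\sum_sN(x,s)-\sum_tN(xv_t,t)=1_{\{x=X_n\}}-1_{\{x=o\}}$. Hence
\begin{equation}\label{shannon}
S_n(G)=H(Y),\qquad Y=(N,Z_n),
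\end{equation}
where $H$ is the Shannon entropy under $\PP$.

We now prepare four lemmas for the study of $H(Y)$. Put $\xi_0=*$, $Z_0=(o,*)$ and $M(*,t)=|(U\bs\varphi_0)_t|^2$. Let $\theta$ be the smallest non-zero value of $M(s,t)$, including $s=*$. We realize the walk by stacks, as in \cite{Wilson}. Each state $(x,s)$, and also $(o,*)$, has its own stack of independent cards with law $M(s,\cdot)$. On leaving a state, the walker takes the next card of that stack as its direction. Put
\[ F(a,a')=\#\{0\leq j<n:Z_j=a,\ Z_{j+1}=a'\},\qquad F(a)=\sum_{a'}F(a,a'). \]
For a site $x$, define the vector of exits and its centred version by
\[ \bs N_x=\big(N(xv_t,t)\big)_{t\in[m]},\qquad \Delta_x=\bs N_x-\sum_{s\in[m]\cup\{*\}}F(x,s)M(s,\cdot), \]
where $F(x,s)$ means $F(a)$ for $a=(x,s)$. For $y\in\mathbb R^m$, let $Q(y)=y'\cdot\Sigma^{-1}y'$, where $y'$ consists of the first $\kappa$ coordinates of $y$. Finally, put $\rho=r_n/n\leq1$.

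\begin{lemma}\label{fluct}
There are random variables $W_x\geq1$, not depending on $n$, such that for all $n$ we have $\EE[W_x^{48};x\in R]\leq C\,\PP(x\in R)$ and
\begin{equation}\label{W}
\left|F\big((x,s),(xv_t,t)\big)-\frac{\ell_x}mM(s,t)\right|\leq W_x\ell_x^{11/20}\qquad(x\in R,\ s,t\in[m]).
\end{equation}
Consequently $F(x,s)-\ell_x/m$, $N(xv_t,t)-\ell_x/m$ and $\Delta_x$ are all $O(W_x\ell_x^{11/20})$.
\end{lemma}
\pf
Let $a=(x,s)$ and $a'=(x,s')$ be distinct. For the chain started at $a$, let $\eta$ be the number of visits to $a'$ before the first return to $a$, whose time may be infinite. Reversing paths shows that $\EE\eta$ is the probability that the chain with the stochastic matrix ${}^TP$, started at $a'$, ever hits $a$. So $\EE\eta\leq1$.

Let $1-\epsilon$ be the probability that the chain started at $a'$ returns to $a'$ before hitting $a$. Let $h_t$ be the probability of hitting $a'$ before $a$ from $(xv_t,t)$, with time $0$ included. Then $1-\epsilon=\sum_tM(s',t)h_t$, so $h_t\geq1-\epsilon/\theta$ for every $t$. Therefore $\epsilon>0$ and
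\[ 1\geq\EE\eta=\frac1\epsilon\sum_tM(s,t)h_t\geq\frac1\epsilon-\frac1\theta . \]
This gives $\epsilon\geq\theta/2$. Thus the number of visits to $a'$ before the next visit to $a$ has a uniform geometric tail, from any starting state.

Condition on the history up to the first visit to $x$. Let $\eta_0$ count the visits to $a'$ before the first visit to $a$, and let $\eta_i$ count those after the $i$-th and before the $(i+1)$-th visit to $a$. If $a$ is visited only finitely often, complete the sequence with independent copies of $\eta$. Then $\eta_1,\eta_2,\dots$ are i.i.d.\ copies of $\eta$, and $F(a')\leq\eta_0+\sum_{i=1}^{F(a)}\eta_i$.

If $V_j$ are the partial sums of centred i.i.d.\ variables with bounded $48$-th moment, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{MZ}
\EE\sup_{j\geq1}\big(|V_j|\,j^{-11/20}\big)^{48}\leq C\sum_{j\geq1}j^{-48/20}\leq C .
\end{equation}
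Since $\EE\eta\leq1$, we get $F(a')\leq F(a)+W'\ell_x^{11/20}$ for all $n$, where $W'$ has bounded conditional $48$-th moment. Exchanging $a$ and $a'$ gives a bound of the same form for $|F(x,s)-\ell_x/m|$. Applying Eq.~(\ref{MZ}) also to the cards in the stacks at $x$ gives Eq.~(\ref{W}). The event $\{x\in R\}$ is determined by the time of the first visit to $x$, so the moment bound follows. The last assertion follows by summation, since $M$ is doubly stochastic.
\done

\begin{lemma}\label{osc}
Let $h$ be a non-decreasing function on $\{0,1,\dots\}$ with increments at most $\epsilon$. Fix $x$, and let $u_k(a)$ be the expectation of $h(\#\{0\leq j<k:X_j=x\})$ for the chain started at $a$. Then $|u_k(xv_t,t)-u_k(xv_{t'},t')|\leq\epsilon/\theta$ for all $k,t,t'$.
\end{lemma}
\pf
Let $u^*=\max_su_{k+1}(x,s)$. The strong Markov property at the first visit to $x$ gives $u_k(a)\leq u^*$ for every $a$. For a maximizing $s$, we have $u^*\leq\epsilon+\sum_tM(s,t)u_k(xv_t,t)$. Hence $0\leq u^*-u_k(xv_t,t)\leq\epsilon/\theta$ for every $t$.
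\done

Define a probability measure $\PP^\circ$ on paths with a marked visited site $x$ by $\EE^\circ[f_x]=r_n^{-1}\EE\sum_{x\in R}f_x$.

\begin{lemma}\label{range}
For $n,k\geq1$ and $y>0$,
\begin{gather}
n\leq r_n(g_n+C),\qquad r_n(g_k-C)\leq n+k,\label{rg}\\
\EE^\circ[\rho\ell_x]=1,\qquad \PP^\circ(\rho\ell_x\leq y)\leq C\sqrt y.\label{tail}
\end{gather}
\end{lemma}
\pf
By Lemma~\ref{osc} with $h(i)=i$, the chain started from any state at $x$ spends on average $g_k+O(1)$ of its first $k$ times at $x$. Apply this at the first visit to each $x\in R$. Since $\sum_x\ell_x=n$, we get the first inequality in Eq.~(\ref{rg}). Counting the visits made before time $n+k$ gives the second.

The equality in Eq.~(\ref{tail}) is again $\sum_x\ell_x=n$. It remains to show that, for integers $K\geq1$,
\begin{equation}\label{few}
\EE\,\#\{x\in R:\ell_x\leq K\}\leq Cr_n\sqrt{Kr_n/n}.
\end{equation}
The law of $(\xi_j)_{j\geq1}$ is at most $m$ times the stationary law, and that of $(\xi_j)_{j\geq2}$ is at least $m\theta$ times it. So $r_n$ is comparable with its stationary counterpart, and we may assume that $\xi_1$ is uniform. We may also assume $Kr_n\leq n$.

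Let $\alpha_j$ be the probability that $X_j$ is a new site, and $\beta_j=\PP(X_1,\dots,X_j\neq o)$. By stationarity $\alpha_j$ is non-increasing. Counting sites by first and by last visits gives $r_n=\sum_{j<n}\alpha_j=\sum_{j<n}\beta_j$. Fix an integer $1\leq u\leq n$. The expected number of sites of $R$ first visited after time $n-u$ is at most $ur_n/n$.

Given the past at a visit to a site, the time $\mathsf t$ until the next return satisfies $\EE\min\{\mathsf t,u\}\leq m\sum_{j<u}\beta_j\leq mr_n$. If $x$ is first visited by time $n-u$ and $\ell_x\leq K$, then its first $K$ return times, each truncated at $u$, add up to at least $u$. (Those following an infinite one are set to $0$.) By Markov's inequality this has conditional probability at most $Kmr_n/u$. So the left side of Eq.~(\ref{few}) is at most $r_n(u/n+Kmr_n/u)$. Take $u=\lceil\sqrt{Kr_nn}\,\rceil$.
\done

The next lemma is a local limit theorem of Richter's type~\cite{Richter}.

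\begin{lemma}\label{llt}
Take $\ell$ independent cards, of which $k_s$ have law $M(s,\cdot)$ for $s\in[m]$ and at most one has law $M(*,\cdot)$. Let $\zeta\in\ZZ^m$ count their values. Let $y\in\ZZ^m$ have coordinate sum $\ell$. If $k_s-\ell/m=O(\ell^{3/5})$, $y-\EE\zeta=O(\ell^{3/5})$ and $\ell$ is large enough, then
\[ -\log\PP(\zeta=y)=\frac\kappa2\log(2\pi\ell)+\frac12\log\det\Sigma+\frac{Q(y-\EE\zeta)}{2\ell}+O(\ell^{-1/5}). \]
\end{lemma}
\pf
Drop the last coordinate and put $\Lambda(h)=\log\EE e^{h\cdot\zeta}$. Its third derivatives are $O(\ell)$ on a fixed complex neighbourhood of $0$, and $\Lambda''(0)=\ell\Sigma+O(\ell^{3/5})$. The inverse function theorem for $\Lambda'/\ell$ gives a real $h=O(\ell^{-2/5})$ with $\Lambda'(h)=y$. Taylor's formula gives
\[ h\cdot y-\Lambda(h)=Q(y-\EE\zeta)/(2\ell)+O(\ell^{-1/5}). \]
We have $\PP(\zeta=y)=e^{\Lambda(h)-h\cdot y}\PP_h(\zeta=y)$, where $\PP_h$ is the exponentially tilted law. Under $\PP_h$ the cards are independent, and $\zeta$ has mean $y$ and covariance $\ell\Sigma+O(\ell^{3/5})$. All cards but at most one take every value with probability at least $c$. So the characteristic function is bounded by $e^{-c\ell|k|^2}$ on $[-\pi,\pi]^\kappa$. Fourier inversion, with the third order expansion near $k=0$, gives $\PP_h(\zeta=y)=(2\pi\ell)^{-\kappa/2}(\det\Sigma)^{-1/2}(1+O(\ell^{-2/5}))$.
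\done

\subsection{Proof of part 1 of Theorem \ref{main}}
Call $x\in R$ {\it good} if $W_x\leq\ell_x^{1/20}$ and $\ell_x\geq\ell_0$, where $\ell_0$ is a large constant. Otherwise call it {\it bad}. Put
\[ \delta_x=W_x^{24}\ell_x^{-1/5},\qquad\delta=\sum_{x\in R}\delta_x . \]
At a good site all the deviations in Lemma~\ref{fluct} are $O(\ell_x^{3/5})$, and $\ell_x^{-1/5}\leq\delta_x$. At a bad site $1\leq\ell_x\leq C\delta_x$. Equation~(\ref{tail}) gives $\EE^\circ[\ell_x^{-2/5}]\leq C\rho^{2/5}$. So Lemma~\ref{fluct} and the Cauchy--Schwarz inequality give
\begin{equation}\label{defect}
\EE\delta\leq Cr_n\rho^{1/5}.
\end{equation}

Put $b=Z_n$. For $a\in G\times[m]$ we have $F(a)=N(a)-1_{\{a=b\}}$. Hence $F(a)$, $\ell_x$, $\bs N_x$, $\Delta_x$ and
\[ \cV=\{a\in G\times[m]:\ a\neq b,\ F(a)\geq1\} \]
are functions of $Y$. Fix a value $y$ of $Y$ that has positive probability, and so fix these quantities. Consider the following conditions on the stacks.
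\begin{enumerate}
\item[(i)] For each $x\in R$, the first $F(a)$ cards of the stacks $a$ at $x$, taken together, have count vector $\bs N_x$.
\item[(ii)] The $F(a)$-th cards of the stacks $a\in\cV$, read as arrows from $a$ to the next state, form no cycle.
\end{enumerate}
We claim that $Y=y$ is equivalent to (i) and (ii). This is the argument of the BEST theorem. Necessity holds because the last exits form a tree directed to $b$. Conversely, under (i) the selected cards form a directed multigraph with out-degrees $F(a)$ and in-degrees $N(a)$. So the walker can run out of selected cards only at $b$, and at that time all edges into and out of $b$ have been used. If some $a$ still has a selected card, then its last one is unused. That card points to a state other than $b$, which again has an unused card. Repeating this produces a cycle, contrary to (ii).

Let $\chi_x$ be the probability of (i) at $x$, and let $\bar\tau$ be the conditional probability of (ii) given (i). Stacks at different sites are independent, so
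\begin{equation}\label{factor}
\PP(Y=y)=\bar\tau\prod_{x\in R}\chi_x .
\end{equation}
From now on these quantities are evaluated at the random value $Y$. Lemma~\ref{llt} at good sites, and $\theta^{\ell_x}\leq\chi_x\leq1$ at bad sites, give
\begin{equation}\label{local}
-\log\chi_x=\frac\kappa2\log(2\pi\ell_x)+\frac12\log\det\Sigma+\frac{Q(\Delta_x)}{2\ell_x}+O(\delta_x).
\end{equation}
We first average the quadratic term. This needs care, since $\ell_x$ depends on the cards at $x$.

\begin{lemma}\label{quad}
$\EE^\circ[Q(\Delta_x)/\ell_x]=\kappa+O(\rho^{1/9})$.
\end{lemma}
\pf
Fix $x$. The process
\[ \Delta_x(j)=\sum_{i<j,\ X_i=x}\big(\bs e_{\xi_{i+1}}-M(\xi_i,\cdot)\big) \]
is a martingale with $\Delta_x(n)=\Delta_x$. Put $\mu(s)=\sum_tM(s,t)Q(\bs e_t-M(s,\cdot))$. Then
\[ \Gamma_j=Q(\Delta_x(j))-\sum_{i<j,\ X_i=x}\mu(\xi_i) \]
is also a martingale. The average of $\mu$ over $[m]$ is $\mathrm{tr}(\Sigma^{-1}\Sigma)=\kappa$. So Lemma~\ref{fluct} gives
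\begin{equation}\label{comp}
Q(\Delta_x)/\ell_x=\kappa+\Gamma_n/\ell_x+O(\delta_x)\qquad(x\in R).
\end{equation}

Let $K=\rho^{-1/4}$ and $f(\ell)=1/\max\{\ell,K\}$, and put $\Phi_j=\EE[f(\ell_x)\mid\xi_1,\dots,\xi_j]$. The martingale $\Gamma$ moves only when the walker leaves $x$. If time $j<n$ is the $i$-th visit to $x$, then
\[ |\Gamma_{j+1}-\Gamma_j|\leq CW_x\,i^{11/20},\qquad|\Phi_{j+1}-\Phi_j|\leq\theta^{-1}\max\{i,K\}^{-2}. \]
The first bound follows from Lemma~\ref{fluct}, and the second from Lemma~\ref{osc} with $h(k)=-f(i+k)$. By orthogonality of martingale increments,
\[
|\EE[\Gamma_nf(\ell_x)]|\leq C\,\EE[W_x;x\in R]\sum_{i\geq1}\frac{i^{11/20}}{\max\{i,K\}^2}\leq CK^{-9/20}\,\PP(x\in R).
\]
Since $|\Gamma_n|\leq C\ell_x^2$, we also have $|\Gamma_n/\ell_x-\Gamma_nf(\ell_x)|\leq CK1_{\{\ell_x\leq K\}}$ for $x\in R$. Summing over $x$ and using Eq.~(\ref{tail}), we get
\[ |\EE^\circ[\Gamma_n/\ell_x]|\leq C\big(K^{-9/20}+K^{3/2}\rho^{1/2}\big)\leq C\rho^{1/9}. \]
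Equations~(\ref{comp}) and (\ref{defect}) complete the proof.
\done

We turn to $\bar\tau$. For $a\in\cV$ put $\tP(a,a')=F(a,a')/F(a)$, and let $\tP_\cV$ be its restriction to $\cV\times\cV$. By the matrix-tree theorem,
\begin{equation}\label{tau}
\tau:=\det(I-\tP_\cV)=\sum_\phi\prod_{a\in\cV}\tP(a,\phi(a))>0,
\end{equation}
where $\phi$ runs over the maps $\cV\to\cV\cup\{b\}$ without cycles.

\begin{lemma}\label{compare}
$0\leq\EE\log\tau-\EE\log\bar\tau\leq C\,\EE\delta$.
\end{lemma}
\pf
Fix a possible value $F$ of the matrix of transition counts. It determines $Y$. Let $\PP_0(F)$ be the probability that, for every $a$, the first $F(a)$ cards of stack $a$ have the composition $F(a,\cdot)$. Given this event, the last cards are independent with laws $\tP(a,\cdot)$. So the argument for Eq.~(\ref{factor}) gives Whittle's formula $\PP(F)=\PP_0(F)\tau$. The sum of $\PP_0(F)$ over the $F$ that give $Y=y$ is at most $\prod_x\chi_x$. Hence $\EE[\bar\tau/\tau]\leq\sum_y\PP(Y=y)=1$, and Jensen's inequality gives the lower bound.

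For the upper bound it is enough to show $\bar\tau\geq e^{-C\delta}\tau$. Take $\phi$ with a non-zero term in Eq.~(\ref{tau}). Given (i), the sites are still independent. So it suffices to show that, given (i), the last cards of the states $a\in\cV$ at $x$ agree with $\phi$ with probability at least
\begin{equation}\label{last}
e^{-C\delta_x}\prod_{a\in\cV\text{ at }x}\tP(a,\phi(a)).
\end{equation}
At a bad site, some rearrangement of the actual cards has these last cards. So the probability is at least $\theta^{\ell_x}\geq e^{-C\delta_x}$. At a good site it equals $(\chi_x'/\chi_x)\prod_aP(a,\phi(a))$, where $\chi_x'$ is the probability that the other cards supply the rest of $\bs N_x$. Passing from $\chi_x$ to $\chi'_x$ changes the number of cards and the deviation by $O(1)$. Lemma~\ref{llt} therefore gives $\chi'_x/\chi_x=e^{O(\delta_x)}$. Moreover, Lemma~\ref{fluct} gives
\begin{equation}\label{close}
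\tP(a,a')=P(a,a')e^{O(\delta_x)}\qquad\text{for $a\in\cV$ at a good site $x$.}
\end{equation}
This proves the bound (\ref{last}).
\done

\begin{lemma}\label{tree}
We have $0\leq z_G\leq C$. Moreover, almost surely, for every $\epsilon\in(0,1]$,
\[ \big|\log\tau+z_G|R|\big|\leq C\big(\delta/\epsilon+\sqrt\epsilon\,|R|\big). \]
\end{lemma}
\pf
Put $\lambda=1/(1+\epsilon)$ and $z(\lambda)=\sum_{j\geq1}\lambda^j\psi_j/j$. For finite substochastic matrices $B,B'$ we will use
\begin{equation}\label{trace}
-\log\det(I-\lambda B)=\sum_{j\geq1}\frac{\lambda^j}j\mathrm{tr}B^j,\qquad
|\mathrm{tr}B^j-\mathrm{tr}B'^j|\leq j\sum_{a,a'}|B(a,a')-B'(a,a')| .
\end{equation}
The inequality follows by telescoping, since products of substochastic matrices have entries in $[0,1]$.

\medskip\noindent{\it Step 1.} We show that
\begin{equation}\label{step1}
|z_G-z(\lambda)|\leq C\sqrt\epsilon+2/(\epsilon|G|),
\end{equation}
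where the last term is $0$ for infinite $G$. Let $B=P$ if $G$ is infinite and $B=P'$ otherwise. For $u>0$ and a state $a$, let $f=(I-B+u)^{-1}1_{\{a\}}\in\ell^2$, extended by $0$ to the removed state. Since $P$ is doubly stochastic,
\[ f(a)=\langle f,(I-B+u)f\rangle=\frac12\sum_{a',a''}P(a',a'')\big(f(a')-f(a'')\big)^2+u\|f\|^2 . \]
In the undirected graph of $P$, take a self-avoiding path $a=a_0,a_1,\dots$ which is infinite or ends at the removed state. By the Cauchy--Schwarz inequality,
\[ f(a)^2\leq\sum_i|f(a_i)^2-f(a_{i+1})^2|\leq\sqrt{2f(a)/\theta}\cdot2\sqrt{f(a)/u}. \]
Thus $\sum_{j\geq0}(1+u)^{-j-1}B^j(a,a)=f(a)\leq C/\sqrt u$. Integrating over $0<u<\epsilon$ gives
\[ \sum_{j\geq1}\frac{1-\lambda^j}jB^j(a,a)\leq C\sqrt\epsilon . \]
For infinite $G$ this is Eq.~(\ref{step1}). For finite $G$, sum over $a$ and use $|G|z_G=\sum_j\mathrm{tr}B^j/j$, $|G|\psi_j=\mathrm{tr}P^j$ and $|\mathrm{tr}P^j-\mathrm{tr}B^j|\leq2j$. Taking $\epsilon=1$ also shows $0\leq z_G\leq C$.

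\medskip\noindent{\it Step 2.} If $x$ is good, then $N(xv_t,t)\geq2$, so $F(xv_t,t)\geq1$ and $xv_t\in R$ for all $t$. Suppose that no site is bad. Then the finite set $R$ is stable under all generators, so $R=G$, and $\cV$ consists of all states except $b$. Using Eq.~(\ref{close}), compare Eq.~(\ref{tau}) term by term with the tree expansion of $\det(I-P')$. This gives $|\log\tau+z_G|R||\leq C\delta$, as required. From now on we assume that some site is bad, so that $\delta\geq c$.

\medskip\noindent{\it Step 3.} We show that
\begin{equation}\label{step3}
\big|\log\det(I-\lambda\tP_\cV)+z(\lambda)|R|\big|\leq C\delta/\epsilon .
\end{equation}
Let $B$ be the restriction of $P$ to $R\times[m]$, and extend $\tP_\cV$ by zero to this set. The sum of the absolute values of the entries of $B-\tP_\cV$ is at most $C\delta$. Indeed, Eq.~(\ref{close}) applies at good sites, while each bad site and the row and column of $b$ contribute $O(1)$.

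Next, $|R|\psi_j-\mathrm{tr}B^j$ is the total probability of the closed paths of length $j$ that start in $R\times[m]$ and leave it. Since the counting measure is invariant under $P$, this is at most
\[ j\sum_{a\in R\times[m],\ a'\notin R\times[m]}P(a,a')\leq Cj\delta , \]
because only bad sites contribute to the sum. Now Eq.~(\ref{trace}) and $\sum_{j\geq1}\lambda^j=1/\epsilon$ give Eq.~(\ref{step3}).

\medskip\noindent{\it Step 4.} We show that
\begin{equation}\label{step4}
0\leq\log\det(I-\lambda\tP_\cV)-\log\tau\leq C\big(\delta+\sqrt\epsilon\,|R|\big).
\end{equation}
Every state of $\cV$ leads to $b$, so the series in Eq.~(\ref{trace}) for $\tP_\cV$ converges also at $\lambda=1$. This gives the lower bound.

Let $\mathsf F=\mathrm{diag}(F(a))_{a\in\cV}$ and $\cL=\mathsf F(I-\tP_\cV)$. For $a\in\cV$, let $a^+$ be the state that follows the last visit to $a$, and put $k_a=F(a,a^+)/2$. The edges $(a,a^+)$ form a tree rooted at $b$. If $f$ is real and vanishes off $\cV$, then $f(Z_0)=f(Z_n)=0$, and hence
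\[
\langle f,\cL f\rangle=\frac12\sum_{j<n}\big(f(Z_j)-f(Z_{j+1})\big)^2\geq\sum_{a\in\cV}k_a\big(f(a)-f(a^+)\big)^2=:\langle f,\cL_0f\rangle ,
\]
with $\cL_0$ symmetric and positive definite. For $f=(\cL+u\mathsf F)^{-1}1_{\{a\}}$, the Cauchy--Schwarz inequality gives
\[ f(a)\geq\langle f,(\cL_0+u\mathsf F)f\rangle\geq f(a)^2\big/(\cL_0+u\mathsf F)^{-1}(a,a). \]
So $(\cL+u\mathsf F)^{-1}(a,a)\leq(\cL_0+u\mathsf F)^{-1}(a,a)$. Multiply by $F(a)$, sum over $a$ and integrate over $0<u<\epsilon$. This gives the second inequality in
\begin{equation}\label{forest}
\frac{\det(I-\lambda\tP_\cV)}\tau\leq\frac{\det(\cL+\epsilon\mathsf F)}{\det\cL}\leq\frac{\det(\cL_0+\epsilon\mathsf F)}{\det\cL_0}
=\sum_{J\subseteq\cV}\prod_{a\in J}\frac{\epsilon}{k_a}\sum_{a'\in\mathcal K_a}F(a').
\end{equation}
Here $\mathcal K_a$ is the component of $a$ in the tree after the edges $(a',a'^+)$, $a'\in J$, are deleted. The equality is the matrix-tree theorem for the tree with an extra edge of weight $\epsilon F(a)$ from each $a$ to $b$.

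For $a\in\cV$ at a site $x$, we have
\[ \frac{F(a)}{k_a}\leq\frac2\theta e^{C\delta_x},\qquad\text{and}\qquad\left|\log\frac{F(a)}{F(a^+)}\right|\leq C\delta_x\quad\text{if }a^+\neq b . \]
To see this, note that $F(a^+)=N(a^+)$ is an entry of $\bs N_x$ when $a^+\neq b$. At a good site both bounds follow from Lemma~\ref{fluct}. At a bad site they hold because all the counts involved lie between $1$ and $\ell_x$. Following the tree inside $\mathcal K_a$, we obtain
\[ \sum_{a'\in\mathcal K_a}F(a')\leq|\mathcal K_a|\,F(a)\exp\Big(C\sum_{(x,s)\in\mathcal K_a}\delta_x\Big). \]
The components are disjoint, so $\prod_{a\in J}|\mathcal K_a|\leq(|\cV|/j)^j\leq|\cV|^j/j!$ when $|J|=j\geq1$. The right side of Eq.~(\ref{forest}) is therefore at most
\[ e^{C\delta}\sum_{j\geq0}\frac{(2\epsilon|\cV|^2/\theta)^j}{(j!)^2}\leq\exp\Big(C\delta+2|\cV|\sqrt{2\epsilon/\theta}\Big). \]
Since $|\cV|\leq m|R|$, this proves Eq.~(\ref{step4}).

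The lemma follows from Eqs.~(\ref{step1}), (\ref{step3}) and (\ref{step4}), because $|R|\leq|G|$ and $\delta\geq c$.
\done

Take $\epsilon=\rho^{2/15}$. Lemmas~\ref{compare} and \ref{tree} and Eq.~(\ref{defect}) give
\[ -\EE\log\bar\tau=z_Gr_n+O(r_n\rho^{1/15}). \]
Equation~(\ref{local}) and Lemma~\ref{quad} give
\[ -\EE\sum_{x\in R}\log\chi_x=\frac\kappa2\EE\sum_{x\in R}\log\ell_x+(c_G-z_G)r_n+O(r_n\rho^{1/9}). \]
By Eqs.~(\ref{shannon}) and (\ref{factor}), the sum of the two left sides is $S_n(G)$. This proves Eq.~(\ref{formula}).
\done

\subsection{Proof of part 2 of Theorem \ref{main}}
Equation~(\ref{formula}) can be written as
\begin{equation}\label{persite}
\frac{S_n(G)}{r_n}=\frac\kappa2\log\frac n{r_n}+\frac\kappa2\EE^\circ\log(\rho\ell_x)+c_G+O(\rho^{1/15}).
\end{equation}
By Eq.~(\ref{tail}),
\begin{equation}\label{UI}
\EE^\circ\big[\log^2(\rho\ell_x)\big]\leq C .
\end{equation}
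Since $|c_G|\leq C$, the first assertion follows.

For $x\in R\setminus\{o\}$, conditioning on all cards but one shows $\chi_x\leq1-\theta$. So Eq.~(\ref{factor}) gives $S_n(G)\geq\theta(r_n-1)$. Also $S_n(G)\geq H(\xi_n)\geq\theta$ for $n\geq2$. Hence $S_n(G)\geq\theta r_n/2$. Together with the first assertion, this gives $S_n(G)\asymp r_n\log(2n/r_n)$. Finally, Eq.~(\ref{rg}) with $k=n$ gives $n/r_n\asymp g_n$, as $g_n\geq1$ and $r_n\leq n$.
\done

\subsection{Proof of parts 1, 2 and 3 of Theorem \ref{lattice}}
We first recall the Fourier estimates for the correlated RW on $\ZZ^d$, whose position we denote by $x_j$. Given the odd-numbered steps, the even-numbered steps are independent and take each value with probability at least $\theta^2$. Hence
\begin{equation}\label{char}
|\EE e^{ik\cdot x_j}|\leq C\exp\big(-cj\,\mathrm{dist}(k,\{0,(\pi,\dots,\pi)\}+2\pi\ZZ^d)^2\big).
\end{equation}
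The eigenvalue $1$ of $M$ is simple and dominant, and the stationary mean step is zero. So for small $k$, perturbation of this eigenvalue gives
\[ \EE e^{ik\cdot x_j}=(1+O(|k|))\exp\big(-j\,k\cdot\Xi k/2+O(j|k|^3)\big)+O(e^{-cj}). \]
The matrix $\Xi$ is positive definite by Eq.~(\ref{char}), and $\Xi=p/q$ for $d=1$. For $y$ whose coordinate sum has the parity of $j$, Fourier inversion gives
\begin{equation}\label{LLT}
\PP(x_j=y)=\frac{2\,e^{-y\cdot\Xi^{-1}y/(2j)}}{(2\pi j)^{d/2}\sqrt{\det\Xi}}+O(j^{-(d+1)/2}).
\end{equation}

For $G_{L,T}$ we have $g_n=1+\sum_{1\leq i<n/T}\PP(x_{iT}\equiv0\bmod L)$. Fourier inversion on $\ZZ_L$ and Eq.~(\ref{char}) give $\PP(x_j\equiv0\bmod L)\leq C(1/L+1/\sqrt j)$. For even $j$ there is a matching lower bound. For large $j$ it follows by summing Eq.~(\ref{LLT}) over the multiples of $2L$ in $[-\sqrt j,\sqrt j]$ (only $0$ if $L=\infty$), and for bounded $j$ it follows from $\PP(x_j=0)>0$. If $n>4T$, summation over $i$ gives $g_n\asymp g$. If $n\leq4T$, both $g_n$ and $g$ have order $1$. So part 1 follows from part 2 of Theorem~\ref{main}.

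For finite $G$, the product of the non-zero eigenvalues of $I-P$ is the sum of its principal minors of order $m|G|-1$, which is $m|G|\det(I-P')$.

For $G_{1,T}$ with $T\leq n$, we have $r_n=T$ and $\log\ell_x=\log(n/T)+O(T/n)$. The eigenvalues of $P$ are $\omega$ and $(p-q)\omega$, where $\omega^T=1$. Thus $\det(I-P')=(1-(p-q)^T)/2$, and Eq.~(\ref{formula}) gives part 2.

For $G_{L,1}=\ZZ_L$, the matrix $P$ is similar to the direct sum of $\widehat M(2\pi j/L)$, $0\leq j<L$. We have
\begin{equation}\label{det1}
\det(I-\widehat M(k))=p\,(2-2\cos k),
\end{equation}
and the non-zero eigenvalue of $I-M$ is $2q$. Hence $\det(I-P')=2q\,p^{L-1}L^2/(2L)=qp^{L-1}L$. The chain is finite and irreducible, so $r_n\to L$ exponentially fast and $\ell_x/n\to1/L$ almost surely. By Eq.~(\ref{UI}), $\EE^\circ\log(\rho\ell_x)\to0$. Now Eq.~(\ref{persite}) gives part 3.
\done

\subsection{Proof of parts 4, 5 and 6 of Theorem \ref{lattice}}
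Put $\sigma=\sqrt{p/q}$ when $d=1$. By Eq.~(\ref{LLT}),
\begin{equation}\label{green}
g_n\sim\frac1\sigma\sqrt{\frac{2n}\pi}\quad(d=1),\qquad g_n=\frac{\log n}\nu+O(1)\quad(d=2),\qquad g_n=O(1)\quad(d\geq3).
\end{equation}
Part 6 now follows from Theorem~\ref{main}.

By the Fourier transform, $z(\lambda)=-(2\pi)^{-d}\int\log|\det(I-\lambda\widehat M(k))|\,dk$ for $\lambda<1$. The eigenvalues of $\widehat M(k)$ lie in the unit disc, so
\[ 2^{-m}|\det(I-\widehat M(k))|\leq|\det(I-\lambda\widehat M(k))|\leq2^m . \]
The logarithm of the modulus of a non-zero trigonometric polynomial is integrable. So we may let $\lambda\uparrow1$, which gives the integral formula for $z_{\ZZ^d}$. For $d=1$, Eq.~(\ref{det1}) yields $z_\ZZ=-\log p$ and $c_\ZZ=\frac12\log(2\pi eq/p)$.

We use the Darling--Kac theorem~\cite{DK} in the following form. Suppose that, from every starting state in a finite set, the expected number of visits of a Markov chain to that set in $k$ steps is asymptotic to $g_k\to\infty$, where $g_k$ is regularly varying with index $\alpha\in[0,1)$. Then the number of visits divided by $g_k$ converges in law to the Mittag-Leffler law with index $\alpha$ and mean one. For $\alpha=0$ this is the exponential law. For $\alpha=1/2$ it is the law of $\sqrt{\pi/2}\,|\mathcal N|$, with $\mathcal N$ standard normal. By Eq.~(\ref{green}) and Lemma~\ref{osc}, the theorem applies to the set of states at one site when $d=1,2$.

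Under $\PP^\circ$, let $j_x$ be the time of the first visit to the marked site. Then $\PP^\circ(j_x<j)=r_j/r_n$. Given $j_x$ and $Z_{j_x}$, the variable $\ell_x$ is the number of visits to $x$ during $n-j_x$ times of the chain started at $Z_{j_x}$.

\medskip\noindent{\it The case $d=1$.}
The process $x_j+\frac{p-q}{2q}\xi_j$, $j\geq1$, is a martingale. Given the past, each increment takes two bounded values and has variance $\sigma^2$. Embed it in a Brownian motion by successive exit times $t_j$ from bounded intervals. The increments of $t_j$ have conditional mean $\sigma^2$ and bounded second moment, so $\EE|t_n-\sigma^2n|=O(\sqrt n)$. The size $|R|$ differs by $O(1)$ from the length of the Brownian range at time $t_n$. By Doob's inequality, the expected oscillation of the Brownian motion between the times $t_n$ and $\sigma^2n$ is $O(n^{1/4})$. The mean Brownian range at time $t$ is $\sqrt{8t/\pi}$, so
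\begin{equation}\label{r1}
r_n=\sigma\sqrt{8n/\pi}+O(n^{1/4}).
\end{equation}
It follows that $j_x/n$ converges in law to $V^2$, with $V$ uniform on $[0,1]$. Hence $\sigma\ell_x/\sqrt n$ converges in law to $\sqrt{1-V^2}\,|\mathcal N|$, with $V$ and $\mathcal N$ independent. We have $\EE\log\sqrt{1-V^2}=\log2-1$ and $\EE\log|\mathcal N|=-(\gamma+\log2)/2$. Equation~(\ref{UI}) gives uniform integrability, so
\[ \EE^\circ\log\ell_x=\log\frac{\sqrt n}\sigma+\frac{\log2-\gamma}2-1+o(1). \]
By Eq.~(\ref{formula}),
\[ \frac{S_n(\ZZ)}{r_n}=\frac12\EE^\circ\log\ell_x+\frac12\log\frac{2\pi eq}p+o(1)=\frac14\left(\log\frac{8\pi^2q^3n}{p^3}-\gamma\right)+o(1). \]
Together with Eq.~(\ref{r1}), this proves part 4.

\medskip\noindent{\it The case $d=2$.}
Equation~(\ref{rg}) with $k=\lceil n/\log n\rceil$ and Eq.~(\ref{green}) give
\begin{equation}\label{r2}
r_n=\frac{\nu n}{\log n}\left(1+O\Big(\frac{\log\log n}{\log n}\Big)\right).
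\end{equation}
So $j_x/n$ is asymptotically uniform on $[0,1]$, and $\nu\ell_x/\log n$ converges in law to an exponential variable with mean one. By Eq.~(\ref{UI}), $\EE^\circ\log\ell_x=\log(\nu^{-1}\log n)-\gamma+o(1)$. Substituting this and Eq.~(\ref{r2}) into Eq.~(\ref{formula}), with $\kappa=3$, proves part 5.
\done

\section{Summary and discussion}
We have expressed the entropy of the phase-averaged decoherence matrix through the correlated RW, uniformly over the group that indexes the phases. When $r_n=o(n)$, a visited site contributes on average $\frac{m-1}2\log\ell_x$, a constant determined by the coin, and the tree entropy. The entropy has order $n$ exactly when the expected number $g_n$ of visits to the starting site stays bounded. This answers the question of \cite{KS} for all restrictions of this kind. Since $T\log(2n/T)$ passes through every order between $\log n$ and $n$ as $T$ goes from $1$ to $n$, all intermediate orders occur already for $L=1$. Table~\ref{tab} lists the leading terms.

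\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Phases & Entropy & Theorem \ref{lattice}\\ \hline
$\ZZ$, $L=T=1$ (the set $A_P$) & $\sim\frac12\log n$ & part 2\\ \hline
$\ZZ$, $L$ fixed, $T=1$ & $\sim\frac L2\log n$ & part 3\\ \hline
$\ZZ$, $L=1$, $T=o(n)$ & $\sim\frac T2\log(n/T)$ & part 2\\ \hline
$\ZZ$, static & $\sim\sqrt{p/(2\pi q)}\,\sqrt n\log n$ & part 4\\ \hline
$\ZZ$, $T\min\{L,\sqrt n\}\geq cn$ (including $A_1$) & $\asymp n$ & part 1\\ \hline
$\ZZ^2$, static & $\sim\frac32\nu\,n\log\log n/\log n$ & part 5\\ \hline
$\ZZ^d$, $d\geq3$, static & $\asymp n$ & part 6\\ \hline
\end{tabular}
\end{center}
\caption{Leading behaviour of the von Neumann entropy}\label{tab}
\end{table}

Two questions remain. When $g_n$ is bounded, the error in Eq.~(\ref{formula}) is as large as the main terms, so we obtain only the order of the entropy. It would be interesting to find the coefficient of $n$ on $\ZZ^d$ for $d\geq3$. One may also let the phases depend on the site alone and not on the chirality. On $\ZZ^2$ this gives a coarser equivalence relation, for which the factorization (\ref{factor}) over sites is no longer available.

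\end{document}
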